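\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathsf{D}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\rev}[1]{#1^{\mathrm{rev}}}
\newcommand{\gR}{\mathrel{\mathcal R}}
\newcommand{\gL}{\mathrel{\mathcal L}}
\newcommand{\gJ}{\mathrel{\mathcal J}}
\newcommand{\sq}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\proofcase}[1]{\smallskip\noindent$\diamond$~\emph{#1}~}

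\title{The Communication Complexity of Automatic Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice and Bob each hold a word of length at most $n$, and want to know whether the pair belongs to a fixed automatic relation. We show that the deterministic cost of this task is always $O(1)$, $\Theta(\log n)$ or $\Theta(n)$, that its randomized cost is either $O(\log n)$ or $\Theta(n)$, and that one can decide which case occurs. The border between logarithmic and linear cost is read off the syntactic synchronous algebra of the relation.

For non-deterministic protocols, the classification was open even for regular languages, in the model of Tesson and Th\'erien. Ada conjectured in 2008 that the cost is linear for every regular language outside the polynomial closure of the commutative ones. We refute this conjecture, and prove that it cannot be repaired: (a) it is undecidable whether a regular language has logarithmic or linear non-deterministic cost, and (b) some regular language has a cost between $n^{\varepsilon}$ and $n^{0.77}$. Both results come from protocols that compare two elements of a finitely presented group.
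\end{abstract}

\section{Introduction}

\subsection{Background}

A relation on words is \emph{automatic} if a finite automaton accepts it while reading both words in lockstep. It is \emph{recognizable} if it is a finite union of products of regular languages. Carton, Choffrut and Grigorieff~\cite{CCG} showed that one can decide whether an automatic relation is recognizable. Morvan~\cite{Mor} gave automatic relations an algebraic theory. Each of them has a finite syntactic synchronous algebra, and his lifting theorem uses this algebra to transfer the characterization of any pseudovariety of languages to the relations that it induces.

Recognizability is the first level of a quantitative scale. Give one word to Alice and the other to Bob. A bounded number of bits lets them decide an automatic relation exactly when it is recognizable. More generally, the \emph{non-deterministic communication complexity} is the logarithm of the number of Cartesian products needed to describe the relation on words of length at most $n$.

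This scale has been studied for one family of automatic relations. Fix a regular language $L$, let the players hold the odd and the even cells of a tape, some of which are blank, and ask whether the tape spells a word of $L$. Following~\cite{RTT}, Tesson and Th\'erien~\cite{TT} classified the deterministic and randomized complexities of all these problems in terms of the syntactic monoid of $L$. The deterministic one is $O(1)$, $\Theta(\log n)$ or $\Theta(n)$.

The non-deterministic model was left open, and was taken up by Ada~\cite{Ada}. Let $\mathrm{Pol}(\mathrm{Com})$ be the class of finite unions of products $L_0a_1L_1\cdots a_kL_k$, where the $a_i$ are letters and the $L_i$ are commutative regular languages. Ada proved that these languages cost $O(\log n)$, and conjectured that all other regular languages cost $\Omega(n)$. This would give an effective classification. To our knowledge the conjecture has remained open.

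\subsection{Motivation}

The classes covered by the lifting theorem treat a pair of letters as a single letter, so they do not see how the two words interact. Indeed, a non-trivial pseudovariety of monoids contains $(\{0,1\},\times)$ or a group of prime order. The relations that it induces thus include disjointness or a modular inner product, both of which have linear complexity. Recognizable relations escape the theory for this reason, which Morvan identifies as its main obstacle~\cite[\S X.1]{Thesis}.

\begin{question}\label{q:main}
Which communication complexities occur for automatic relations? Can they be characterized algebraically, and computed?
\end{question}

\subsection{Contributions}

Write $\D$, $\B$ and $\N$ for deterministic, bounded-error randomized and non-deterministic complexity. For the first two models the answer is positive. It involves two conditions (Z) and (U) on one monoid of the syntactic synchronous algebra, see Definition~\ref{def:squares}.

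\begin{theorem}[Classification theorem]\label{thm:class}
Every automatic relation $R$ falls in exactly one of the following cases, and one can decide which:
\begin{enumerate}
\item $R$ is recognizable, and $\D(R,n)=O(1)$;
\item $R$ is not recognizable, satisfies \textup{(Z)} and \textup{(U)}, and $\D(R,n)=\Theta(\log n)$;
\item $R$ satisfies \textup{(Z)} but not \textup{(U)}, and $\D(R,n)=\Theta(n)$ while $\B(R,n)=O(\log n)$;
\item $R$ does not satisfy \textup{(Z)}, and both $\D(R,n)$ and $\B(R,n)$ are $\Theta(n)$.
\end{enumerate}
In cases 2--4, $\D(R,n)$ is within a constant factor of the logarithm of the rank of the communication matrix.
\end{theorem}

For non-deterministic protocols the answer is negative, already for regular languages. Example~\ref{ex:ada} is a three-letter counterexample to Ada's conjecture. Our main results show that neither its effectiveness nor the gap that it predicts can be saved.

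\begin{theorem}[Undecidability theorem]\label{thm:undec}
Given a finitely presented group and a word $w$ over its generators and their inverses, one can compute a star-free language $L$ such that $\N(L,n)=\Theta(n)$ if $w=1$ in the group, and $\N(L,n)=O(\log n)$ otherwise. Hence no algorithm distinguishes regular languages of logarithmic non-deterministic complexity from those of linear complexity.
\end{theorem}

\begin{theorem}[No-gap theorem]\label{thm:gap}
There are a star-free language $L$ and $\varepsilon>0$ such that $\N(L,n)=\Omega(n^{\varepsilon})$ and $\N(L,n)=O(n^{0.77})$.
\end{theorem}

For a fixed bound $f$, the regular languages with $\N(L,n)=O(f(n))$ form a positive variety~\cite{Ada}. By Theorem~\ref{thm:undec}, this variety has undecidable membership whenever $\log n\le f(n)=o(n)$. For automatic relations, we can decide whether boundedly many products suffice, but not whether polynomially many do.

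\paragraph{Organization.} Section~\ref{sec:prelim} fixes the models, and Section~\ref{sec:det} proves the classification theorem. In Section~\ref{sec:nondet} we give the counterexample, generalize it to ``balanced presentations'' of groups, and derive the other two theorems. Section~\ref{sec:disc} lists open questions. The longer lemmas are proved in the appendices.

\subsection{Related Work}

The closest results are those of Tesson and Th\'erien and of Ada. In~\cite{TT} the deterministic and randomized complexities are linear for the same languages, so case~3 of Theorem~\ref{thm:class} does not occur there. Ada derives linear lower bounds from shuffles of two words. Our Lemma~\ref{lem:lower} extends this to long chains of shuffles. Barcel\'o, Figueira and Morvan~\cite{BFM} study automatic relations through unions of a \emph{fixed} number of products.

Several tools are borrowed. The congruence in Section~\ref{sec:tests} is the Rhodes radical, see~\cite{AMSV}. Lemma~\ref{lem:search} is an algorithmic form of the link between this kind of quotient and unambiguous products~\cite{PST}, and its induction follows Place and Zeitoun~\cite{PZ}. The entropy argument of Lemma~\ref{lem:lower} descends from the lower bounds for disjointness~\cite{Raz,BJKS}, and Lemma~\ref{lem:upper} is the usual random construction of cover-free families. Lemma~\ref{lem:embed} is inspired by Slofstra's embedding theorem~\cite{Slo}, which also passes through involutions and conjugacy relations. Theorem~\ref{thm:gap} relies on results of~\cite{BORS} and~\cite{BE}, stated in Section~\ref{sec:gap}.

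\section{Preliminaries}\label{sec:prelim}

\subsection{Protocols}

See~\cite{KN} for communication complexity. For $R\subseteq\Sigma^*\times\Sigma^*$, let $R_n$ be its $0/1$ matrix on the words of length at most $n$. Then $\D(R,n)$ is the deterministic complexity of $R_n$, and $\B(R,n)$ is its complexity with public coins and error $1/3$. A \emph{rectangle} is a Cartesian product. We let $\N(R,n)$ be the binary logarithm of the least number of rectangles whose union is the set of $1$-entries of $R_n$. We often describe a rectangle by a \emph{certificate}, which each player checks alone.

All three measures are non-decreasing and $O(n)$, and $\D(R,n)\ge\log\rk R_n$. We use three standard facts on randomized protocols.
\begin{itemize}
\item Equality can be tested with $O(1)$ bits and any constant error.
\item Binary search among $n$ positions, with probes that err independently with a small constant probability, takes $O(\log n)$ probes for any constant error~\cite{FRPU}.
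\item Given $a,b\subseteq\{1,\dots,m\}$, distinguishing $|a\cap b|=0$ from $|a\cap b|=1$ takes $\Omega(m)$ bits~\cite{KS,Raz}.
\end{itemize}

\subsection{Relations \& Monoids}

Let $u\otimes v$ be the word of pairs obtained by aligning $u$ and $v$ and padding the shorter one. We identify $R$ with $\{u\otimes v\mid(u,v)\in R\}$, so that $R$ is automatic when this language is regular. Automatic relations are closed under first-order definitions.

Fix an automatic relation $R$. Identify $z,z'\in(\Sigma\times\Sigma)^*$ when
\[
z_0\,z\,(u\otimes v)\in R\iff z_0\,z'\,(u\otimes v)\in R
\qquad\text{for all $z_0\in(\Sigma\times\Sigma)^*$ and $u,v\in\Sigma^*$.}
\]
This defines a computable morphism $h$ onto a finite monoid $M$. It is the underlying monoid of type letter/letter of the syntactic synchronous algebra of~\cite{Mor}. For $|x|=|y|$ we write $h(x,y)$ for $h(x\otimes y)$.

\begin{fact}\label{fact:h}
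There is a constant $c$ such that, on $\Sigma^n\times\Sigma^n$, the value $h(x,y)$ is a function of the entries at $(x,y)$ of $c$ submatrices of $R_{n+c}$. Hence, for every $\chi\colon M\to\mathbb C$, the matrix $\chi(h(x,y))$ has rank at most $(1+\rk R_{n+c})^c$. Conversely, $R_n$ can be decided with $O(\log n)$ bits and one evaluation of $h$.
\end{fact}

\begin{proof}
Fix a separating context for each pair of elements of $M$. A function of $c$ Boolean matrices is a linear combination of entrywise products of subsets of them, which gives the rank bound. For the converse, the players exchange their lengths and evaluate $h$ on their longest prefixes of equal length. The owner of the longer word can then answer.
\end{proof}

\subsection{Interleavings}

Let $A$ be an alphabet and $\Sigma=A\cup\{\square\}$, where $\square$ is a blank. For $x,y\in\Sigma^*$, pad the shorter word with blanks, and let $x\bowtie y\in A^*$ be $x_1y_1x_2y_2\cdots$ with blanks erased. If $L\subseteq A^*$ is regular, then $\{(x,y)\mid x\bowtie y\in L\}$ is automatic. We write $\N(L,n)$ for its complexity, which is the measure of~\cite{TT,Ada}.

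A \emph{split} of $w$ is a pair $(\sigma,\tau)$ of complementary subsequences of $w$. Erasing the blanks of $x$ and of $y$ gives a split of $x\bowtie y$, whose components are the players' \emph{shares}.

\begin{fact}\label{fact:local}
An occurrence in $x\bowtie y$ of a factor, prefix or suffix of bounded length has a certificate of $O(\log n)$ bits.
\end{fact}

\begin{proof}
List its letters and their cells. Each player checks their own listed cells, and checks that their other cells in the relevant interval are blank.
\end{proof}

\section{Deterministic \& Randomized Protocols}\label{sec:det}

\subsection{Squares}

\begin{definition}\label{def:squares}
A \emph{square} is a matrix $\sq{h(x,y)}{h(x,y')}{h(x',y)}{h(x',y')}$, where $x,x',y,y'$ have the same length. We consider the following conditions, in which $e$ ranges over the idempotents of $M$:
\begin{itemize}
\item[(Z)] for every square $\sq esee$, we have $ese=e$;
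\item[(U)] for every square $\sq este$, the element $ese$ is invertible in the monoid $eMe$.
\end{itemize}
\end{definition}

Under entrywise product, the squares form the submonoid of $M^4$ generated by the squares of letters. Both conditions are therefore decidable. Constant matrices are squares, and duplicating a column of a square gives a square. Multiplying on both sides by the constant square $e$, we may assume $s,t\in eMe$ in both conditions.

\begin{example}
The equal-length relation has a trivial monoid and is not recognizable, so it is in case~2 of Theorem~\ref{thm:class}. Equality and the prefix relation satisfy (Z), but have the square $\sq1001$, so they are in case~3. The relation ``no position carries the letter $1$ in both words'' has the square $\sq1011$, so it is in case~4.
\end{example}

\begin{lemma}\label{lem:linear}
If \textup{(Z)} or \textup{(U)} fails, then $\rk R_n=2^{\Omega(n)}$. If \textup{(Z)} fails, then $\B(R,n)=\Omega(n)$.
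\end{lemma}

\begin{proof}
Take words $x,x',y,y'$ realizing a bad square with entries in $eMe$. For $a,b\in\{0,1\}^m$, each player concatenates $m$ of these words.

\proofcase{(Z) fails.} Alice encodes $1$ by $x$ and $0$ by $x'$, and Bob encodes $1$ by $y'$ and $0$ by $y$. The value of $h$ is $s^{|a\cap b|}$, where $s^0=e\neq s$. By Fact~\ref{fact:h} and the bound for disjointness, $\B(R,n)=\Omega(n)$. If $s$ is invertible in $eMe$, of order $k$, let $\zeta$ be a primitive $k$-th root of unity. Otherwise let $\zeta=0$. In both cases $\zeta^{|a\cap b|}$ is a function of the value of $h$. Its matrix is the $m$-th Kronecker power of $\sq111\zeta$, which has rank $2^m$. Apply Fact~\ref{fact:h}.

\proofcase{(U) fails.} Encode $0$ by $x$ and $y$, and $1$ by $x'$ and $y'$. The value of $h$ is $e$ if $a=b$. It is not $e$ if some $(a_i,b_i)$ is $(0,1)$, since every factor of the identity of a finite monoid is invertible. The indicator matrix of $e$ is thus unitriangular, of rank $2^m$, and Fact~\ref{fact:h} applies again.
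\end{proof}

\subsection{Tests}\label{sec:tests}

A \emph{test} is a condition $psq=e$ on an element $s\in M$, where $e$ is idempotent, $p\in eM$ and $q\in Me$. Passing the same tests is a congruence on $M$. Let $\eta\colon M\to M'$ be the quotient morphism. Taking $p=q=e$ shows that
\begin{equation}\label{eq:LI}
\text{if $e$ is idempotent and $\eta(s)=\eta(e)$, then $ese=e$.}
\end{equation}

\begin{lemma}\label{lem:tests}
Assume \textup{(Z)}, and fix a test and a length. The players can label their words so that $h(x,y)$ passes the test exactly when $x$ and $y$ have the same label. If \textup{(U)} also holds, then $|M|+2$ labels suffice.
\end{lemma}

\begin{proof}
Suppose that $(x,y)$, $(x',y)$ and $(x',y')$ pass the test. Multiply their square by the constant squares $p$ and $q$. Condition (Z) shows that $(x,y')$ passes too. So the passing pairs form a union of non-empty rectangles $X_i\times Y_i$, with the $X_i$ pairwise disjoint and the $Y_i$ pairwise disjoint. Use $i$ as a label, with one extra label per player for the remaining words.

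Now assume (U). Pick $(x_i,y_i)\in X_i\times Y_i$ and let $s_{ij}=p\,h(x_i,y_j)\,q\in eMe$. Then $s_{ij}=e$ exactly when $i=j$, so all $s_{ij}$ are invertible by (U). If there are more than $|M|$ rectangles, then $s_{1j}=s_{1k}=s$ for some $j\ne k$. Thus $\sq e{s_{jk}}ss$ is a square. So is $\sq eess$, and so is its power $\sq ee{s^{-1}}{s^{-1}}$. Multiplying the first and the last gives the square $\sq e{s_{jk}}ee$. By (Z) we get $s_{jk}=e$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:search}
One can compute $h(z)$ with a number of operations bounded independently of $z$. Each operation reads a letter of $z$, evaluates $\eta\circ h$ on a factor of $z$, or runs a binary search whose probes are such evaluations.
\end{lemma}

See Appendix~\ref{app:search} for the proof, which only uses~\eqref{eq:LI}.

\subsection{The Classification Theorem}

\begin{lemma}\label{lem:rank}
If $R$ is not recognizable, then $\rk R_n=\Omega(n)$.
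\end{lemma}

See Appendix~\ref{app:rank} for the proof.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Assume (Z). By Lemma~\ref{lem:tests}, evaluating $\eta\circ h$ on a factor takes $O(1)$ equality tests. By Lemma~\ref{lem:search} and Fact~\ref{fact:h}, the players decide $R_n$ with $O(\log n)$ bits and $O(\log n)$ equality tests. Using randomized equality and noisy binary search, we get $\B(R,n)=O(\log n)$. If (U) also holds, each equality test has a deterministic protocol with $O(1)$ bits, so $\D(R,n)=O(\log n)$.

Recognizable relations have $\D(R,n)=O(1)$, so they satisfy (Z) and (U) by Lemma~\ref{lem:linear}. All lower bounds, and the statement on ranks, follow from Lemmas~\ref{lem:linear} and~\ref{lem:rank}. Finally, (Z) and (U) are decidable, and so is recognizability~\cite{CCG}.
\end{proof}

\section{Non-Deterministic Protocols}\label{sec:nondet}

\subsection{A Counterexample}

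\begin{example}[Ada's conjecture fails]\label{ex:ada}
Let $K=(abc)^*\,a^3b^3c^3\,(abc)^*$ and $L=\{a,b,c\}^*\setminus K$. We show that $L\notin\mathrm{Pol}(\mathrm{Com})$, and yet $\N(L,n)=O(\log n)$.

Suppose that $L$ is a finite union of products $L_0a_1L_1\cdots a_kL_k$ of commutative languages. For large $m$, the word $(abc)^m$ lies in one of these products, with an occurrence of $(abc)^3$ inside the factor taken from some $L_i$. Rearranging this occurrence into $a^3b^3c^3$ gives a word of $K$ in the same product, which is absurd.

For the protocol, let $\alpha,\beta$ be distinct transpositions of the symmetric group $S_3$, and let $\rho=\alpha\beta$. Define a morphism by $\varphi(a)=\alpha$, $\varphi(b)=\rho$ and $\varphi(c)=\beta$. Every split $(\sigma,\tau)$ of $abc$ satisfies $\varphi(\sigma)=\varphi(\tau)$, because
\[
\varphi(abc)=1,\qquad\varphi(a)=\varphi(bc),\qquad\varphi(b)=\varphi(ac),\qquad\varphi(c)=\varphi(ab).
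\]
No split of $a^3b^3c^3$ does. If one share is $a^ib^jc^k$, with image $\alpha^i\rho^j\beta^k$, then the other has image
\[
\alpha^{3-i}\rho^{3-j}\beta^{3-k}=\alpha^i(\alpha\rho^{-j}\beta)\beta^k=\alpha^i\rho^{j+1}\beta^k.
\]
So the two shares have the same image for every word of $(abc)^*$, and different images for every word of $K$.

Now cut the input in the middle of each factor $ca$. A word of $L$ has a piece other than $abc$ and $a^3b^3c^3$, or has two pieces $a^3b^3c^3$, or lies in $(abc)^*$. The first two cases are certified by Fact~\ref{fact:local}. In the third, the certificate is the common image of the shares. No word of $K$ has any of these certificates.
\end{example}

\subsection{Balanced Presentations}

We now replace $S_3$ by an arbitrary finitely presented group. Let $A$ contain a distinguished letter $\#$. A \emph{block} is a word that begins with $\#$ and has no other $\#$. A product of blocks factorizes into blocks in only one way.

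\begin{definition}
A \emph{balanced presentation} is a pair $(A,S)$, where $S$ is a finite set of blocks such that:
\begin{itemize}
\item $\#\in S$, and every letter of $A$ occurs in a block of $S$;
\item the monoid $G=\langle A\mid s=1 \text{ for } s\in S\rangle$ is a group;
\item $[\sigma]=[\tau]$ for every split $(\sigma,\tau)$ of a block of $S$, where $[\cdot]$ is the value in $G$.
\end{itemize}
A \emph{derivation of size $t$} is a sequence of at most $t$ words of length at most $t$, each obtained from the previous one by inserting or deleting a factor in $S$.
\end{definition}

Two words have the same value exactly when a derivation links them. Also, $[\sigma]=[\tau]$ holds for every split of a word of $S^*$. Below, an \emph{involution} is any element of square~$1$.

\begin{lemma}[Embedding lemma]\label{lem:embed}
Let $H$ be a finitely presented group, and let $X$ be a set of generators whose squares are relators. One can compute a balanced presentation $(A,S)$ with $X\subseteq A$, such that $H$ embeds in $G$ by a morphism sending each $x\in X$ to $[x]$. Moreover:
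\begin{enumerate}
\item every block of $S$ of length $2$ or $3$ has the form $\#aa$, and $\#xx\in S$ for all $x\in X$;
\item if $H$ has a polynomial Dehn function, then words over $X\cup\{\#\}$ with the same value are linked by derivations of size polynomial in their lengths.
\end{enumerate}
\end{lemma}

See Appendix~\ref{app:embed} for the proof.

In the rest of this subsection, fix a balanced presentation and a language $K$ with $S^*KS^*\subseteq K$ and $K\cap S^*=\emptyset$. Let $L=A^*\setminus K$. A pair $(x,y)$ with $|x|=|y|$ is \emph{good} if $x\bowtie y\in S^*$. The difficulty in covering $L$ will be to cover the good pairs. For $\sigma\in A^*$, let
\[
\Bad(\sigma)=\{[\tau]\mid(\sigma,\tau)\text{ is a split of a word of }K\}.
\]

\begin{lemma}[Upper bound]\label{lem:upper}
Suppose that $[\sigma]\notin\Bad(\sigma)$ and $|\Bad(\sigma)|\le\Delta$ whenever $|\sigma|\le n$, where $\Delta\geq1$. Then the good pairs of length $n$ are covered by $O(n\Delta)$ rectangles, none of which contains a pair with $x\bowtie y\in K$.
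\end{lemma}

\begin{proof}
Choose $U\subseteq G$ by keeping each element independently with probability $1/(\Delta+1)$. Alice accepts her share $\sigma$ if $[\sigma]\in U$ and $\Bad(\sigma)\cap U=\emptyset$. Bob accepts his share $\tau$ if $[\tau]\in U$. They never both accept a split of a word of $K$. On a good pair we have $[\sigma]=[\tau]$, so both accept as soon as Alice does. This has probability at least $1/(3(\Delta+1))$. As there are $2^{O(n)}$ possible shares, a union bound shows that $O(n\Delta)$ choices of $U$ suffice.
\end{proof}

A \emph{walk} is a sequence of good pairs of the same length, in which consecutive pairs have a common first or second component. A walk $W$ \emph{conflicts} with a walk $W'$ if $x\bowtie y\in K$ for some first component $x$ on $W$ and some second component $y$ on $W'$.

\begin{lemma}[Sliding lemma]\label{lem:slide}
There is a constant $c$ with the following property. Take two good pairs of length at most $t$, whose Alice shares are linked by a derivation of size $t$. After padding with blanks to any common length $\ell\ge ct$, they are joined by a walk of at most $ct^2$ pairs.
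\end{lemma}

\begin{lemma}[Lower bound]\label{lem:lower}
Consider $J$ walks, each made of at most $r$ pairs of words of length $\ell$.
\begin{enumerate}
\item If one walk conflicts with itself, then $\N(L,m\ell)\ge m/(32r^2)$ for all $m\geq1$.
\item If any two distinct walks conflict, and $m\ge32r^2\ln J$, then $\N(L,m\ell)\ge(\log_2J-1)/2$.
\end{enumerate}
\end{lemma}

These two lemmas are proved in Appendices~\ref{app:slide} and~\ref{app:lower}.

\subsection{Undecidability}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Let $H_0$ be the given group and let $H=H_0*\langle p\mid p^2\rangle$. Add a generator $q$ with the relations $q=wpw^{-1}$ and $q^2=1$. In $H$ we have $p=q$ exactly when $w=1$ in $H_0$. Apply Lemma~\ref{lem:embed} with $X=\{p,q\}$, and define
\[
v=\#pq,\qquad K=S^*vS^*,\qquad L=A^*\setminus K.
\]
Since $v\notin S$, we have $K\cap S^*=\emptyset$. Membership in $K$ is a first-order property of the sequence of blocks, so $L$ is star-free.

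\proofcase{Case $w=1$.} Then $[v]=1$, so a derivation links $v$ to the empty word. There is a good pair $(x,y)$ in which Alice's share is $v$: let Bob complete each letter of $v$ to a block of $S$. By Lemma~\ref{lem:slide}, a walk joins $(x,y)$ to the all-blank pair. The interleaving of $x$ with the blank word is $v\in K$, so this walk conflicts with itself. Lemma~\ref{lem:lower} gives $\N(L,n)=\Omega(n)$.

\proofcase{Case $w\ne1$.} Then $[p]\ne[q]$ and $[pq]\ne1$, so the two shares of any split $(\sigma_v,\tau_v)$ of $v$ have different values. Let $(\sigma,\tau)$ be a split of a word of $K$, and write $\sigma=\sigma_1\sigma_v\sigma_2$ accordingly. As $S$ is balanced,
\[
[\tau]=[\sigma_1][\tau_v][\sigma_2]\neq[\sigma].
\]
Given $\sigma$, this value is determined by $|\sigma_1|$ and the split of $v$. Hence $|\Bad(\sigma)|=O(n)$, and Lemma~\ref{lem:upper} covers the good pairs with $O(n^2)$ rectangles.

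A word of $L\setminus S^*$ does not begin with $\#$, or has a block outside $S\cup\{v\}$, or has two blocks $v$. These events are certified by Fact~\ref{fact:local}, and none occurs in $K$. So $\N(L,n)=O(\log n)$.

\smallskip
The last sentence of the theorem follows from the undecidability of the word problem, due to Novikov and Boone, see~\cite[Chapter~IV]{LS}.
\end{proof}

\subsection{An Intermediate Complexity}\label{sec:gap}

With a single block outside $S$, the set $\Bad(\sigma)$ has linear size. To obtain an intermediate complexity, we allow many such blocks and control where they can act. We need two results from group theory.

\begin{theorem}[Birget, Ol'shanskii, Rips and Sapir~\cite{BORS}]\label{thm:bors}
A finitely generated group whose word problem is in NP embeds in a finitely presented group with a polynomial Dehn function.
\end{theorem}

Let $Y$ be the set of four standard generators of the first Grigorchuk group. They are involutions of $\{0,1\}^\omega$ computed by finite transducers. Each of them changes at most one bit, namely the first bit or the bit after the first $0$. The orbit $\mathcal O$ of $\xi=1^\omega$ is infinite.

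\begin{theorem}[Bartholdi and Erschler~{\cite[\S4]{BE}}]\label{thm:be}
For $y_1,\dots,y_n\in Y$, the \emph{inverted orbit} $\{y_1\cdots y_i\,\xi\mid0\le i\le n\}$ has size $O(n^\alpha)$, uniformly in $y_1,\dots,y_n$, where $\alpha\approx0.7674$.
\end{theorem}

\paragraph{The group.} Let $W$ be the free product of four groups of order two, generated by $Y$. It acts on $\mathcal O\cup\{*\}$, where $*$ is a new fixed point. Let $V$ be the group of finitely supported maps from $\mathcal O\cup\{*\}$ to $\mathbb Z/2\mathbb Z$, with basis $(\delta_z)$. Let $F$ be the group of finitely supported permutations of $\mathcal O\cup\{*\}$. In $(V\rtimes F)\rtimes W$, consider the involutions
\[
p=\delta_*,\qquad q=\delta_\xi,\qquad t=\text{the transposition of $*$ and $\xi$}.
\]
Let $G_0$ be generated by $X=Y\cup\{p,q,t\}$. Its word problem is in P. Indeed, the $V$- and $F$-components of a product of $n$ generators involve $O(n)$ points, each of which is $*$ or agrees with $\xi$ after $O(n)$ bits. So all three components can be computed in polynomial time.

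Embed $G_0$ in a group $H$ by Theorem~\ref{thm:bors}, add $X$ to the presentation of $H$, and apply Lemma~\ref{lem:embed}. We obtain a balanced presentation $(A,S)$ whose group $G$ contains $G_0$.

\paragraph{The language.} Let $P=\#p$ and $Q=\#q$. These blocks are not in $S$. Define
\[
T=\{\#\}\cup\{\#xx\mid x\in Y\cup\{q\}\}\subseteq S,\qquad
K=S^*\,P\,(T\cup\{Q\})^*\,S^*,\qquad L=A^*\setminus K.
\]
Again $S^*KS^*\subseteq K$, $K\cap S^*=\emptyset$, and $L$ is star-free.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
\proofcase{Covering the good pairs.} Let $(\sigma',\tau')$ be a split of a word of $P(T\cup\{Q\})^*$. We claim that $[\tau']=f\,[\sigma']$ for some $f\in V$ of the form $\delta_*+\sum_{z\in I}\delta_z$, where $I$ is a subset of the inverted orbit of the sequence of $Y$-letters of $\sigma'$.

We argue block by block. After $P$, the claim holds with $f=\delta_*$. A block of $T$ multiplies both values on the right by the same element, so $f$ is unchanged. Now consider a block $Q$. Alice's current value $g$ lies in $V\rtimes W$, and its $W$-component $u$ is the product of the $Y$-letters that she has read. Thus $gq=\delta_{u\xi}\,g$. Whichever player receives $q$, the element $f$ changes by $\delta_{u\xi}$. This proves the claim. Note that $f\neq0$, since $*\notin\mathcal O$.

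For a split $(\sigma,\tau)$ of a word of $K$, we can therefore write $\sigma=\sigma_1\sigma'\sigma_2$ with
\[
[\tau]=[\sigma_1]\,f\,[\sigma'][\sigma_2]\ne[\sigma].
\]
By Theorem~\ref{thm:be}, $|\Bad(\sigma)|\le(n+1)^2\,2^{O(n^\alpha)}$. Lemma~\ref{lem:upper} gives certificates of $O(n^\alpha)$ bits that exist for every word of $S^*$ and for no word of $K$. We call them \emph{main certificates}.

\proofcase{Covering the rest of $L$.} A word of $L\setminus S^*$ has one of the following properties:
\begin{enumerate}
\item it is not a product of blocks of $S\cup\{P,Q\}$;
\item it has two blocks $P$;
\item it has a block $P$, later a block of $S\setminus T$, and later a block $Q$;
\item its first block outside $S$ is $Q$.
\end{enumerate}
The first three are certified by Fact~\ref{fact:local}, and do not occur in $K$. For the fourth, point to that block $Q$ and give a main certificate for the prefix before it, treating all later cells as blank. This is sound because, in a word of $K$, the prefix before any block $Q$ is itself in $K$. Altogether, $\N(L,n)=O(n^{0.77})$.

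\proofcase{Lower bound.} Fix $k\geq2$. As $\mathcal O$ is an infinite orbit, there are $u_1,\dots,u_k\in Y^*$ of length at most $k$ such that the points $z_i=u_i\xi$ are distinct. The word $g_j=u_j\,t\,\rev{u_j}$ represents the transposition of $*$ and $z_j$. For $\kappa\in\{0,1\}^k$ and $j\le k$, let
\[
\omega_{\kappa,j}=g_j\;p^{\kappa_j}\prod_{i\ne j}\bigl(u_i\,q^{\kappa_i}\,\rev{u_i}\bigr)\;g_j.
\]
This word has length $O(k^2)$. Its value is $\sum_i\kappa_i\delta_{z_i}$, which does not depend on $j$.

Write $\omega_{\kappa,j}$ in a row of slots, one per letter, keeping a blank slot for each $p^0$ or $q^0$. The layout depends only on $j$. Let $x_{\kappa,j}$ be obtained by writing $\#$ before the content of each slot, and $y_{\kappa,j}$ by writing $\square$ instead. Then $x_{\kappa,j}\bowtie y_{\kappa',j}$ has one block per slot.
\begin{itemize}
\item If $\kappa=\kappa'$, each block is $\#$ or $\#xx$ with $x\in X$, so the pair is good.
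\item If $\kappa_j\ne\kappa'_j$, the two copies of $g_j$ give blocks of $S$, the slot of $p$ gives $P$, and the other slots give blocks of $T\cup\{Q\}$. So the interleaving is in $K$.
\end{itemize}
By Lemma~\ref{lem:embed}, the shares in $x_{\kappa,j}$ and $x_{\kappa,j+1}$ are linked by a derivation of size $k^{O(1)}$. By Lemma~\ref{lem:slide}, there are $\ell,r\le k^{O(1)}$ with the following property. For each $\kappa$, after padding to length $\ell$, some walk of at most $r$ pairs visits $(x_{\kappa,j},y_{\kappa,j})$ for all $j$.

Any two of these $2^k$ walks conflict. Lemma~\ref{lem:lower} with $m=32r^2k$ gives $\N(L,m\ell)\ge(k-1)/2$. Since $m\ell\le k^{O(1)}$ and $\N$ is non-decreasing, $\N(L,n)=\Omega(n^\varepsilon)$ for some $\varepsilon>0$.
\end{proof}

\section{Discussion}\label{sec:disc}

The answer to Question~\ref{q:main} depends on the model. For deterministic and randomized protocols, one finite square witnesses linear complexity. For non-deterministic ones, the witnesses in Theorem~\ref{thm:undec} are walks whose length has no computable bound.

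Theorem~\ref{thm:class} does not describe randomized complexity below $\log n$. For regular languages, exactly the rates $1$, $\log\log n$ and $\log n$ occur in that range~\cite{TT}.

\begin{question}
Do other randomized rates occur for automatic relations? Can one decide whether $\B(R,n)=O(1)$?
\end{question}

We have not determined the exact growth rate in Theorem~\ref{thm:gap}. It would be interesting to know which functions arise as $\N(L,n)$ for a regular language $L$.

\appendix

\section{Details on the Classification Theorem}

\subsection{Proof of Lemma~\ref{lem:search}}\label{app:search}

Let $\theta=\eta\circ h$. We use Green's relations, and the fact that in a finite monoid $a\le_{\mathcal R}b$ and $a\gJ b$ imply $a\gR b$, and dually for $\mathcal L$. The proof is by induction on the $\mathcal J$-class of $\theta(z)$, from the top.

We maintain a factorization $z=z_1z'z_2$ for which $s=h(z_1)$ and $t=h(z_2)$ are known. Initially $z'=z$. Evaluate $\nu=\theta(z')$. If $\nu>_{\mathcal J}\theta(z)$, compute $h(z')$ by induction and stop. So assume $\nu\gJ\theta(z)$. Call $s$ \emph{stable} if $sm\gR s$ for some $m\in M$ with $\eta(m)\gR\nu$. Dually, call $t$ \emph{stable} if $mt\gL t$ for some $m$ with $\eta(m)\gL\nu$.

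\proofcase{One side is not stable.} By symmetry, say that $s$ is not stable. The values of the prefixes of $z'$ decrease for $\le_{\mathcal R}$. So a binary search finds the shortest prefix whose image under $\theta$ is $\mathcal R$-equivalent to $\nu$. This prefix is not empty, since otherwise $m=1$ would make $s$ stable. Write it as $z''a$, with $a$ a letter. Then $\theta(z'')>_{\mathcal J}\nu$, so we can compute $h(z'')$ by induction.

Read $a$, move $z''a$ from $z'$ to $z_1$, and start again. Because $s$ was not stable, its new value is strictly lower for $\le_{\mathcal R}$. Counting both sides, this case occurs at most $2|M|$ times.

\proofcase{Both sides are stable.} We show that $smt$ is the same for all $m\in\eta^{-1}(\nu)$, so that $h(z)$ is now determined.

Choose $m_0,u$ with $\eta(m_0)\gR\nu$ and $sm_0u=s$, and let $f$ be the idempotent power of $m_0u$. Then $sf=s$ and $\eta(f)\le_{\mathcal R}\nu$. Also $\eta(f)\ge_{\mathcal J}\eta(s)\ge_{\mathcal J}\theta(z)\gJ\nu$. Hence $\eta(f)\gR\nu$. Dually, there is an idempotent $g$ with $gt=t$ and $\eta(g)\gL\nu$. It follows that $\eta(f)\nu=\nu=\nu\eta(g)$.

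Choose $b\in M$ with $\eta(b)\nu=\eta(g)$. Let $m_1,m_2\in\eta^{-1}(\nu)$ and $a_i=fm_ig$, so that $\eta(a_i)=\nu$. The element $gba_2\in gMg$ has image $\eta(g)$, so it equals $g$ by~\eqref{eq:LI}. Writing $\eta(f)=\nu\mu$, the element $a_1bf\in fMf$ has image
\[
\nu\,\eta(b)\,\nu\mu=\nu\,\eta(g)\,\mu=\eta(f),
\]
so it equals $f$. Therefore $a_1=a_1gba_2=a_1bfa_2=a_2$, and $sm_1t=sa_1t=sa_2t=sm_2t$.

\smallskip
The recursion has depth at most $|M'|$ and bounded branching, which bounds the number of operations.\qed

\subsection{Proof of Lemma~\ref{lem:rank}}\label{app:rank}

The \emph{row} of $u$ is $\{v\mid(u,v)\in R\}$. Each row is regular, and so is the set of words having a given row. As $R$ is not recognizable, it has infinitely many rows. The length-lexicographically least words for each row form an infinite regular language. Hence there are words $u_i=\alpha\beta^i\gamma$ with pairwise distinct rows.

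Fix a deterministic automaton for $R$. Replacing $\beta$ by a power, we may assume that reading $\beta$ against padding symbols acts idempotently on its states. Choose $v_i$ with $R(u_i,v_i)\ne R(u_{i+1},v_i)$. By removing loops of the product automaton after the end of $u_{i+1}$, we may assume $|v_i|\le|u_{i+1}|+O(1)$.

If $|\alpha\beta^{j-1}|\ge|v_i|$, idempotency gives $R(u_j,v_i)=R(u_{j+1},v_i)$. So there is a constant $k$ such that this equality holds for all $j\ge i+k$. The matrix
\[
\bigl(R(u_{ka+1},v_{kb})-R(u_{ka},v_{kb})\bigr)_{1\le a,b\le m}
\]
is then triangular with a non-zero diagonal. Its rows are differences of rows of a submatrix of $R_{O(m)}$, which therefore has rank at least $m$.\qed

\section{Details on Balanced Presentations}

\subsection{Proof of the Embedding Lemma}\label{app:embed}

\proofcase{Generating by involutions.} For each generator $y\notin X$, add a generator $t_y$ with relations $t_y^2=(t_yy)^2=1$. This amalgamates the group with $\langle y\rangle\rtimes\mathbb Z/2\mathbb Z$ over $\langle y\rangle$, so the old group embeds in the new one. Replace $y$ by the generator $t_yy$. We obtain a group $H_1\supseteq H$ presented by a set $X_1\supseteq X$ of involutions and a finite set $\mathrm{Rel}\subseteq X_1^*$ of further relators.

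\proofcase{Using only conjugations and triangles.} Let $G$ be generated by involutions $y,y_1,y_2,y_3$ for $y\in X_1$, and $c_1,c_2,c_3$, subject to
\[
y_1z_2y_1=z_2,\qquad y_1y_2y_3=1,\qquad c_i\,y\,c_i=y_i,\qquad r\,c_i\,\rev r=c_i
\]
for all $y,z\in X_1$, $r\in\mathrm{Rel}$ and $i\le3$. Write $r_i$ for the word $r$ with every letter given the index $i$. The last two families of relations give $r_i=c_irc_i=r$. The first two give $r_3=r_1r_2$. Thus $r=r^2$, so $r=1$, and the identity on $X_1$ extends to a morphism $H_1\to G$.

To see that it is injective, take three copies $E_0,E_1,E_2$ of the free $H_1$-set $H_1\times\mathbb N$. Let $y$, $y_1$, $y_2$ and $y_3$ act as $y$ on $E_0$, $E_1$, $E_2$ and $E_1\cup E_2$ respectively, and trivially elsewhere. Let $c_1$, $c_2$ and $c_3$ exchange $E_0$ with $E_1$, $E_2$ and $E_1\cup E_2$ respectively, by equivariant bijections, and fix all other points. All relations hold, and $H_1$ acts faithfully.

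\proofcase{Balancing.} Name each intermediate conjugate in $r\,c_i\,\rev r$ by a new generator, which is an involution. Now $G$ is presented by involutions and by relations of the forms $abc=1$ and $aba=c$. Let $A$ consist of these involutions, the letter $\#$, and a new letter $\rho$ for each relation of the second form. Let $S$ consist of:
\begin{itemize}
\item $\#$, and $\#aa$ for each involutive generator $a$;
\item $\#abc$ for each relation $abc=1$;
\item $\#b\rho a$ and $\#a\rho c$ for each relation $aba=c$, where $\rho$ is its letter.
\end{itemize}
The last two blocks say that $\rho=ba$ and $aba=c$. So the monoid presented by $(A,S)$ is $G$.

The blocks $\#$ and $\#aa$ clearly have balanced splits. Every other block is $\#g_1g_2g_3$, where $g_1g_2g_3=1$ and $g_1,g_3$ are involutions. Then $g_1=g_2g_3$, $g_2=g_1g_3$ and $g_3=g_1g_2$, so its splits are balanced too. Item~1 holds by construction.

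\proofcase{Size of derivations.} Represent each generator of $H$ and its inverse by a fixed word over $A$, using $x$ itself for $x^{\pm1}$ when $x\in X$. Consider the cyclic conjugates of the relators of $H$ and of their inverses, and the words $yy^{-1}$ and $y^{-1}y$. These finitely many words have value $1$, so each is linked to the empty word by a fixed derivation.

A word of length $n$ that is trivial in $H$ and has area $a$ can be erased by $O(n+a)$ insertions and deletions of such words. To do so, remove the faces and edges of a van Kampen diagram one by one, see~\cite[Chapter~III]{LS}. This yields a derivation of size $O(n+a)$.

Finally, let $u,u'$ be words over $X\cup\{\#\}$ with the same value. Delete their letters $\#$. Then pass from $u$ to $u\,\rev{(u')}\,u'$ by inserting squares, and erase the trivial word $u\,\rev{(u')}$.\qed

\subsection{Proof of the Sliding Lemma}\label{app:slide}

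A \emph{coloured word} is a word of $S^*$ in which each position is assigned to a player. A good pair is a placement of a coloured word: its letters are put, in order, in cells of their owners.

\proofcase{From the derivation to coloured words.} For each letter, fix a block of $S$ containing it, and assign one occurrence of the letter to Alice and the rest of the block to Bob. This extends to a morphism $\sigma\mapsto\sigma^+$, such that Alice's share of $\sigma^+$ is $\sigma$.

Consider a step between $\alpha\beta$ and $\alpha s\beta$, with $s\in S$. Form the coloured word $\alpha^+s\,\beta^+$, in which $s$ is assigned to Alice. It has the same share for Bob as $(\alpha\beta)^+$, and the same share for Alice as $(\alpha s\beta)^+$. So the two given coloured words are linked by a chain of $O(t)$ coloured words of length $O(t)$, in which consecutive ones have the same share for some player.

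\proofcase{Passing to the next coloured word.} Suppose that two coloured words have the same share for Bob, the other case being symmetric. List Bob's letters. In each gap of the list, insert Alice's letters from the first word and then those from the second. Give each item its own pair of cells. When $\ell\ge ct$ there is enough room, and we get placements of the two words with the same second component.

\proofcase{Changing the placement.} Given a placement, process its letters from left to right, and move each one to the first cell of its owner after the previous letter. Each move changes the word of one player only, and preserves the interleaving. The result depends only on the coloured word. Hence any two placements of a coloured word of length $O(t)$ are joined by a walk of $O(t)$ pairs.

\smallskip
Concatenating these walks along the chain gives $O(t^2)$ pairs.\qed

\subsection{Proof of Lemma~\ref{lem:lower}}\label{app:lower}

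For item~1, keep only the walk that conflicts with itself, so that $J=1$. Entropies and the Kullback--Leibler divergence $\KL$ use natural logarithms.

\proofcase{Setting.} By repeating pairs, make each walk consist of exactly $2r$ pairs, in which the steps alternately keep the first and the second component. We view it as a path with $2r$ edges, whose vertices belong alternately to Alice and Bob and are labelled by words. The $J$ paths are disjoint, although labels may repeat. Let $\mu$ be the uniform distribution on their edges.

An $m$-tuple of edges gives, by concatenating labels, a good pair of length $m\ell$. So in an optimal cover for $L$, some rectangle has $\mu^m$-measure $\exp(-\delta)$, where $\delta\le\N(L,m\ell)\ln2$. Let $(X_i,Y_i)_{i\le m}$ have law $\mu^m$ conditioned on this rectangle. Its divergence from $\mu^m$ is $\delta$. Put $Z_i=(X_{<i},Y_{>i})$, and let $\kappa_i$ be the path containing the edge $(X_i,Y_i)$.

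\proofcase{Conflicts are excluded.} Fix a value of $Z_i$, and let $(X,Y)$ and $(X',Y')$ be two outcomes with this value. Then $(X,Y')$ is in the rectangle. For $j<i$ we have $(X_j,Y'_j)=(X'_j,Y'_j)$, and for $j>i$ we have $(X_j,Y'_j)=(X_j,Y_j)$. All these pairs are good. Since $S^*KS^*\subseteq K$, the interleaving of the labels of $X_i$ and $Y'_i$ is not in $K$.

Call a path \emph{full} if all its edges have positive probability at coordinate $i$, given the value of $Z_i$. We have shown that a full path conflicts with no full path, including itself.

\proofcase{Most paths are full.} By the chain rule, followed by convexity to forget $Y_{<i}$,
\[
\delta\ \ge\ \mathbb E\,\KL\bigl(X\mid Y\;\big\|\;\mu^m(\,\cdot\mid Y)\bigr)
\ \ge\ \sum_{i}\mathbb E\,\KL\bigl(X_i\mid Y_i,Z_i\;\big\|\;\mu(\,\cdot\mid Y_i)\bigr).
\]
Here $X\mid Y$ denotes a conditional law. Applying the chain rule to $Y$ from right to left gives the same bound with $X_i$ and $Y_i$ exchanged. Fix $i$ such that the two $i$-th terms sum to at most $2\delta/m$.

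Given $(Z_i,\kappa_i)$, let $\nu_1,\dots,\nu_{2r}$ be the probabilities of the successive edges of $\kappa_i$. At an inner vertex, $\mu$ chooses uniformly between the two incident edges. By Pinsker's inequality and then Cauchy--Schwarz, the sum of the two terms is at least the expectation of
\[
\sum_{j<2r}\frac{(\nu_j-\nu_{j+1})^2}{2(\nu_j+\nu_{j+1})}\ \ge\ \frac14\Bigl(\sum_{j<2r}|\nu_j-\nu_{j+1}|\Bigr)^2,
\]
where terms with a zero denominator are omitted. If $\kappa_i$ is not full, then some $\nu_j$ is $0$ and another is at least $1/(2r)$. The right-hand side is then at least $1/(16r^2)$. Hence $\kappa_i$ fails to be full with probability at most
\[
\lambda=32r^2\delta/m.
\]

\proofcase{Item 1.} The only path is never full. So $\lambda\ge1$, that is, $\delta\ge m/(32r^2)$.

\proofcase{Item 2.} For each value of $Z_i$, at most one path is full. So $\kappa_i$ can be guessed from $Z_i$ with error at most $\lambda$. Fano's inequality and the assumption on $m$ give
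\[
\mathrm H(\kappa_i\mid Z_i)\le\ln2+\lambda\ln J\le\ln2+\delta.
\]
On the other hand, the $m$ edges have joint entropy $m\ln(2rJ)-\delta$. Given the other edges, the $i$-th one thus has entropy at least $\ln(2rJ)-\delta$. Since $Z_i$ is a function of the other edges, and each path has $2r$ edges, we get $\mathrm H(\kappa_i\mid Z_i)\ge\ln J-\delta$. Therefore $2\delta\ge\ln J-\ln2$, as required.\qed

\end{document}
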